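\documentclass[12pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{results}{Main results}
\newtheorem*{outline}{Outline of the paper}
\newtheorem*{setup}{Set-up}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mf}{\mathcal{M}}
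\newcommand{\ua}{\underline{a}}
\newcommand{\hmu}{\hat{\mu}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{Moduli spaces of $\ell$-semistable pure sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $1\le \ell\le d$ we construct a projective moduli scheme of pure $d$-dimensional sheaves that are semistable with respect to the $\ell+1$ leading coefficients of the Hilbert polynomial, on any projective scheme over an algebraically closed field. These schemes form a tower from Simpson's moduli space down to a moduli space of slope-semistable sheaves, which refines the weakly normal space of Pavel. We determine their points and characterize them by a universal property free of auxiliary choices. We also show that, for every $\ell<d$, the moduli functor need not be corepresented by a projective scheme.
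\end{abstract}

\section{Introduction}

A stability condition decides which sheaves enter a moduli problem, and also how much of each sheaf the moduli space remembers. For Gieseker-semistability the theory is complete. By work of Gieseker \cite{Gie}, Maruyama \cite{Mar}, Simpson \cite{Sim} and Langer \cite{Lan04,LanMixed}, the moduli functor of semistable pure sheaves on a projective scheme is corepresented by a projective scheme, whose points are the $S$-equivalence classes.

For slope-semistability one proceeds instead by mapping the sheaves to a projective space with sections of a determinant line bundle. On smooth surfaces this was done by Le Potier \cite{LP} and Jun Li \cite{Li}, see also \cite[Ch.~8]{HL}, and it yields the algebraic counterpart of the Donaldson--Uhlenbeck compactification. Greb and Toma \cite{GT} treated torsion-free sheaves in higher dimensions; the link of their space with gauge theory is studied in \cite{GSTW}. The case of pure sheaves of dimension $d>1$ on a smooth complex projective variety is due to Pavel \cite{Pav1}. His main theorem provides a polarized projective variety $(M^{\mu ss},\cA)$ and an exponent $e$, universal for the property that $\cA$ pulls back to the $e$-th power of a determinant line bundle. That line bundle depends on three large auxiliary integers, and for $d>2$ only families over weakly normal varieties are classified.

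Slope- and Gieseker-semistability are the cases $\ell=1$ and $\ell=d$ of \emph{$\ell$-semistability}, in which one compares the $\ell+1$ leading coefficients of Hilbert polynomials. Following a suggestion of Le Potier \cite{LP}, Pavel \cite{Pav2} proposed to construct moduli spaces at all these levels. He did so for torsion-free sheaves on a smooth complex variety when $\ell=d-1$.

\begin{results}
Let $X$ be a projective scheme over an algebraically closed field $k$, with a very ample line bundle $\cO_X(1)$. Fix a polynomial $P$ of degree $d$ and an integer $1\le\ell\le d$. Let $\mf_\ell$ be the stack of $\ell$-semistable sheaves on $X$ with Hilbert polynomial $P$. A morphism from $\mf_\ell$ to a scheme is the same thing as a natural transformation from the moduli functor, defined on all schemes of finite type over $k$.

A sheaf $E$ in $\mf_\ell$ has two invariants (Definition~\ref{def:equiv}): a hull $F(E)$ of its Jordan--H\"older graded sheaf, and an effective cycle $C(E)$ of dimension $d-\ell-1$. Sheaves with the same invariants are called \emph{$\ell$-equivalent}. The stack carries determinant line bundles $\cL_{\ua,n,m}$, indexed by positive integers $\ua=(a_1,\dots,a_{d-\ell})$ and integers $n,m$; see \eqref{eq:L}. For $\ell=1$ they include those of \cite{Pav1}.

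\begin{mainthm}
There are a projective scheme $M_\ell$ and a surjective morphism $\Psi:\mf_\ell\to M_\ell$ with $\Psi_*\cO_{\mf_\ell}=\cO_{M_\ell}$ such that the following hold.
\begin{enumerate}[(1)]
\item The $\ell$-equivalence classes are closed in $\mf_\ell$, and the fibers of $\Psi$ are exactly their connected components.
\item A morphism from $\mf_\ell$ to a $k$-scheme factors through $\Psi$ if and only if it takes finitely many values on each $\ell$-equivalence class. The factorization is unique.
\item Each $\cL=\cL_{\ua,n,m}$ is the pullback of a line bundle $\cA$ on $M_\ell$, unique up to isomorphism. For every $\ua$ there is $n_0$ such that $\cA$ is ample whenever $m>n\ge n_0$. If $\Psi':\mf_\ell\to M'$ is a morphism to a projective scheme with an ample line bundle $\cA'$, and $\Psi'^*\cA'\cong\cL^e$, then $\Psi'=\phi\circ\Psi$ for a unique $\phi$, and $\phi^*\cA'\cong\cA^e$.
\item The inclusions $\mf_d\subset\dots\subset\mf_1$ induce morphisms
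\[
M_d\to M_{d-1}\to\dots\to M_1,
\]
and $M_d$ is Simpson's moduli space. The morphism $M_d\to M_\ell$ is an isomorphism over an open set containing every $\ell$-stable sheaf $E$ with $E=F(E)$.
\end{enumerate}
\end{mainthm}

We add some comments on the statement and its proof.

\begin{enumerate}[wide]
\item For $k=\C$, $X$ smooth and $\ell=1$, Pavel's weakly normal variety is the weak normalization of a union of connected components of $M_1$ (Remark~\ref{rem:compare}). So already at this level the theorem removes the assumptions of weak normality, smoothness and characteristic zero. It also shows that $e=1$ and that the space does not depend on the auxiliary integers. It was known that different invariants give different points, and that connected families with constant invariants are contracted \cite{GT,Pav1}; part (1) settles the remaining case. For $1<\ell<d-1$ we know of no earlier construction, even for torsion-free sheaves.

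\item As in the works above, we obtain sections by restricting to complete intersections. In \cite{GT,Pav1} the complete intersection is fixed, and weak normality serves to extend a section across the locus where the restricted family is not flat. We let the equations of the complete intersection vary. The bad locus then has codimension two in the smooth space of equations, so the extension exists over any base. Each sheaf is sent to a hypersurface in an affine space, which is the sum of a divisor depending on $F(E)$ and a multiple of the Chow divisor of $C(E)$. This combines the theta functions of \'Alvarez-C\'onsul and King \cite{AK} with the determinantal Chow forms of Fogarty \cite{Fog} and Knudsen--Mumford \cite{KM}. The idea of constructing moduli spaces from theta divisors is due to Faltings \cite{Fal} on curves, and was used by Hein \cite{Hein} on surfaces.

\item The strongest conceivable form of the theorem would say that $\mf_\ell$ is corepresented by a projective scheme, as it is for $\ell=d$. For $\ell=1$, corepresentability is considered unlikely in \cite[Sect.~1]{Pav1}. The known observation that $M^{\mu ss}$ does not corepresent the functor does not exclude that another projective scheme does. We prove the following.

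\begin{theorem}\label{thm:corep}
\leavevmode
\begin{enumerate}[(1),nosep]
\item There is a morphism from $\mf_\ell$ to a projective scheme through which every morphism from $\mf_\ell$ to a quasi-projective scheme factors uniquely.
\item For all $1\le\ell<d$ there are a smooth polarized complex projective variety $X$ of dimension $d+2$ and a numerical class $c$ of dimension $d$ such that no quasi-projective scheme corepresents, in the category of schemes, the functor of $\ell$-semistable sheaves of class $c$.
\end{enumerate}
\end{theorem}

Thus $\ell=d$ is the only level at which a projective corepresenting scheme always exists. Our examples are supported in codimension two, and we do not decide whether there are torsion-free ones.
\end{enumerate}
\end{results}

\begin{outline}
Section~\ref{sec:prelim} introduces the invariants and compares different limits of a family. Section~\ref{sec:restr} supplies the restriction results we need. In Section~\ref{sec:theta} we construct sections of the determinant line bundles and find which sheaves they separate. Section~\ref{sec:stein} establishes a Stein factorization with connected fibers for the non-separated stack $\mf_\ell$. The Main Theorem is proved in Section~\ref{sec:moduli}, and Theorem~\ref{thm:corep} in Section~\ref{sec:corep}.
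\end{outline}

\section{Preliminaries}\label{sec:prelim}

We embed $X$ in $\PP=\PP^N_k$ by $\cO_X(1)$ and regard sheaves on $X$ as sheaves on $\PP$ when convenient. Sheaves are coherent, and points are $k$-points unless we say otherwise. We put
\[
s=d-\ell .
\]
Write the Hilbert polynomial of a sheaf as $P(E,t)=\sum_i\alpha_i(E)t^i/i!$. If $E$ has dimension $d$, set
\[
r(E)=\alpha_d(E),\qquad \hmu(E)=\alpha_{d-1}(E)/r(E),\qquad p(E)=P(E)/r(E).
\]
Let $p_\ell(E)$ be the class of $p(E)$ modulo polynomials of degree $<d-\ell$. These classes are ordered lexicographically, starting from the top degree. For a polynomial $W$ we write $\nabla_aW(t)=W(t)-W(t-a)$ and $W_{\ua}=\nabla_{a_1}\cdots\nabla_{a_s}W$.

\begin{definition}[{\cite[Sect.~1.6]{HL}, \cite{Pav2}}]
A pure sheaf $E$ is \emph{$\ell$-semistable} (resp.\ \emph{$\ell$-stable}) if $p_\ell(E')\le p_\ell(E)$ (resp.\ $<$) whenever $E'\subset E$ and $0<r(E')<r(E)$.
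\end{definition}

An $\ell$-semistable sheaf is $j$-semistable for $j\le\ell$, and an $\ell$-stable sheaf is Gieseker-stable. Among sheaves with a given value of $p_\ell$, semistability passes to subsheaves, pure quotients and extensions. An $\ell$-semistable sheaf $E$ has a Jordan--H\"older filtration, whose factors are $\ell$-stable with the same $p_\ell$. Their direct sum $\gr(E)$ is unique outside a closed set of dimension $<s$; see \cite[Sect.~1.6]{HL}.

\subsection{Hulls and cycles}

A pure sheaf $E$ of dimension $d$ embeds in its reflexive hull
\[
E^H=\mathcal{E}xt^{N-d}(\mathcal{E}xt^{N-d}(E,\omega_\PP),\omega_\PP).
\]
This sheaf is pure and $S_2$, and $\dim E^H/E\le d-2$ \cite[Sect.~1.1]{HL}. Let $E^{[\ell]}\subset E^H$ consist of the local sections that lie in $E$ outside a closed set of dimension $<s$. Sections of $E^H$ extend uniquely across such sets. Hence two pure sheaves that are isomorphic outside a closed set of dimension $<s$ have isomorphic hulls $E^{[\ell]}$. We have $E^{[1]}=E^H$ and $E^{[d]}=E$. If $E$ is $\ell$-stable, then $E^{[\ell]}$ is $\ell$-stable, and in particular indecomposable.

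\begin{definition}\label{def:equiv}
For an $\ell$-semistable sheaf $E$, put $F(E)=\gr(E)^{[\ell]}$ and let $C(E)$ be the $(s-1)$-dimensional cycle of $F(E)/\gr(E)$. Two points $E_1,E_2$ of $\mf_\ell$ are \emph{$\ell$-equivalent} if $F(E_1)\cong F(E_2)$ and $C(E_1)=C(E_2)$.
\end{definition}

The sheaf $F(E)$ does not depend on the filtration. The same will follow for $C(E)$ from formula \eqref{eq:product}. For $\ell=d$ we recover $S$-equivalence.

\subsection{Families and their limits}

Let $A\supset k$ be a discrete valuation ring with residue field $k$, uniformizer $\varpi$ and fraction field $K$.

\begin{lemma}\label{lem:langton}
The stack $\mf_\ell$ is the quotient of a quasi-projective scheme $R$ by a general linear group, and its $\ell$-stable locus is open. Every $K$-point of $\mf_\ell$ extends to an $A$-point. Consequently $\mf_\ell$ is universally closed over $k$.
\end{lemma}
\begin{proof}
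Boundedness is \cite[Thm.~4.4]{Lan04}; for openness see \cite[Prop.~2.3.1]{HL} and \cite[Sect.~2]{Pav2}. So we may take for $R$ an open subscheme of a Quot scheme. Langton's theorem, in the form \cite[Thm.~2.B.1]{HL}, gives a flat extension $\cE$ whose special fiber is $\ell$-semistable modulo a subsheaf of dimension $<s$. Let $j$ be the inclusion in $X_A$ of the complement of the support of that subsheaf. The sheaf $\cE$ is pure, and the removed set has codimension at least two in its support, so $j_*j^*\cE$ is coherent. It is $A$-flat, and its special fiber embeds in $j_*j^*\cE_k$. This fiber is therefore pure, and hence $\ell$-semistable.
\end{proof}

Suppose that $E,E'$ are points of $\mf_\ell$ and that $E'$ is the graded sheaf of some filtration of $E$. Then there is a family over $\mathbb{A}^1$ with fiber $E'$ at $0$ and $E$ elsewhere. We call two points \emph{linked} if they are joined by a chain of such degenerations, taken in either direction. Under any morphism from $\mf_\ell$ to a scheme, linked points have the same image and lie in the same connected component of the fiber.

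The next proof adapts Langton's comparison of lattices \cite{Langton}.

\begin{lemma}\label{lem:linked}
Let $\cE$ and $\bigoplus_i\cG_i$ be $A$-points of $\mf_\ell$. If $\cE_K$ has a filtration with factors $(\cG_i)_K$, then $\cE_k$ and $\bigoplus_i(\cG_i)_k$ are linked.
\end{lemma}
\begin{proof}
The formation of $\Ext^1$ commutes with inverting $\varpi$, and scaling an extension class does not change its middle term over $K$. Hence there is an iterated extension $\cE'$ of the $\cG_i$ with $\cE'_K=\cE_K$. It suffices to link $\cE_k$ with $\cE'_k$.

Put $\cE^j=\cE\cap\varpi^j\cE'$. This is $\cE$ for $j\ll0$ and is isomorphic to $\cE'$ for $j\gg0$. The map $\cE^j_k\to\cE_k\oplus(\varpi^j\cE')_k$ is injective, and $\cE^j_k$ has Hilbert polynomial $P$, so $\cE^j_k$ lies in $\mf_\ell$. With $G'=\cE^{j+1}/\varpi\cE^j$ and $G''=\cE^j/\cE^{j+1}$ we have exact sequences
\[
0\to G'\to\cE^j_k\to G''\to0,\qquad 0\to G''\to\cE^{j+1}_k\to G'\to0 .
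\]
The sheaf $G'\oplus G''$ embeds in $\cE^j_k\oplus\cE^{j+1}_k$ and has Hilbert polynomial $P$. Thus it lies in $\mf_\ell$, and it links $\cE^j_k$ with $\cE^{j+1}_k$.
\end{proof}

\section{Restriction theorems}\label{sec:restr}

Restriction theorems are proved in \cite{Pav1} for pure sheaves when $\ell=1$, and in \cite{Pav2} for torsion-free sheaves when $\ell<d$; the common generalization is conjectured in \cite{Pav2}. We need a version that is uniform in bounded families and keeps track of hulls, so we give a proof. It follows the method of Langer \cite{Lan04,Lan06}, as adapted in \cite[Sect.~3]{Pav1}: project to $\PP^d$, and apply a Bogomolov inequality to an elementary modification.

Until Corollary~\ref{cor:restr} we assume $d\ge2$. For a sheaf $G$ of dimension $d$ put
\[
\delta(G)=r(G)\hmu(G)^2-2\alpha_{d-2}(G).
\]

\begin{lemma}\label{lem:bog}
If $G$ is $1$-semistable, then $\delta(G)\ge-r(G)^3$.
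\end{lemma}
\begin{proof}
Push $G$ forward by a linear projection to $\PP^d$ whose center misses $\Supp G$. We get a torsion-free sheaf $V$ of rank $r=r(G)$ with the same Hilbert polynomial. The remaining coordinates act by maps $V\to V(1)$, and a subsheaf of $V$ preserved by these maps comes from a subsheaf of $G$. Suppose that two consecutive Harder--Narasimhan slopes of $V$ differ by more than $1$. The corresponding step $V'$ of the filtration then satisfies $\Hom(V',(V/V')(1))=0$, so it destabilizes $G$. Hence the slopes of the Harder--Narasimhan factors $V_i$ lie within $r-1$ of each other.

Bogomolov's inequality $\Delta(V_i)H^{d-2}\ge0$ holds on $\PP^d$ in every characteristic \cite[Thm.~3.4]{Lan22}. By Riemann--Roch,
\[
\delta(V_i)=\frac{\Delta(V_i)H^{d-2}}{r(V_i)}+\frac{(d+1)\,r(V_i)}{12}\ge0 .
\]
Therefore $\delta(G)=\sum\delta(V_i)-\sum r(V_i)(\hmu(V_i)-\hmu(V))^2\ge-r^3$.
\end{proof}

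By the \emph{torsion} of a sheaf of dimension $d-1$ we mean its largest subsheaf of smaller dimension.

\begin{lemma}\label{lem:extend}
Let $E$ be $1$-semistable of dimension $d$ and multiplicity $r$. Let $D$ be a hypersurface of degree $a>2r(\delta(E)+r^3)$ containing no component of $\Supp E$. Let $T$ be a pure $(d-1)$-dimensional quotient of $E|_D$ with $\hmu(T)\le\hmu(E|_D)$. Then $E$ has a pure $d$-dimensional quotient $Q$ with $\hmu(Q)=\hmu(E)$ such that $T$ is the quotient of $Q|_D$ by its torsion.
\end{lemma}
\begin{proof}
Write $\mu=\hmu(E)$, so that $\hmu(E|_D)=\mu-a/2$. Let $G=\ker(E\to T)$, and let its Harder--Narasimhan factors for $\hmu$ have multiplicities $r_i$ and slopes $\mu-x_i$. The inclusions $E(-a)\subset G\subset E$ give $0\le x_i\le a$. Additivity of $\alpha_{d-1}$ gives $\sum r_ix_i=r(T)$. By additivity of $\alpha_{d-2}$ and Lemma~\ref{lem:bog},
\begin{align*}
r\mu^2-\delta(E)=2\alpha_{d-2}(E)&\le\sum r_i(\mu-x_i)^2+r^3+r(T)(2\mu-a)\\
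&=r\mu^2+r^3-\sum r_ix_i(a-x_i).
\end{align*}
Hence $\sum r_ix_i(a-x_i)<a/(2r)$.

Hilbert polynomials are integer-valued, so $\alpha_{d-1}-\frac{d+1}{2}\alpha_d$ is an integer for every sheaf of dimension $d$. It follows that $rr_ix_i$ is an integer. If $0<x_i<a$, then both $x_i$ and $a-x_i$ are at least $1/(rr_i)$, and one of them is at least $a/2$. This contradicts the inequality just obtained. So each $x_i$ is $0$ or $a$.

Let $G'\subset G$ be the Harder--Narasimhan step of slope $\mu$, or zero if there is none. Let $E'$ be its saturation in $E$, and put $Q=E/E'$. Then $a\,r(Q)=r(T)$. Semistability of $E$ forces $\dim E'/G'\le d-2$. Thus $\hmu(Q)=\mu$, and $E'$ maps to zero in the pure sheaf $T$. We obtain a surjection $Q|_D\to T$ between sheaves of equal multiplicity, and its kernel is the torsion.
\end{proof}

\begin{lemma}\label{lem:general}
Let $\mathcal{B}$ be a bounded family of pure sheaves of dimension $d$. There is an integer $b$ such that a general hypersurface $D$ of any degree $a\ge b$ has the following property, simultaneously for all $Q\in\mathcal{B}$: it contains no component of $\Supp Q$, and the torsion of $Q|_D$ has finite length at most $b$.
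\end{lemma}
\begin{proof}
After stratifying a parameter scheme, the formation of $Q\to Q^H$ commutes with passage to fibers. So the sheaves $Q\oplus(Q^H/Q)$ occur in a family over a scheme $S$ of finite type. Choose $b$ larger than $\dim S$ and than all $h^0(Q^H/Q)$.

Consider the pairs $(z,D)\in S\times|\cO_\PP(a)|$ such that $D$ contains a positive-dimensional associated subvariety of the sheaf at $z$. They form a constructible set, since the condition says that multiplication by the equation of $D$ has a kernel of positive dimension. Containing a given positive-dimensional variety imposes at least $a+1$ conditions on $D$. Hence a general $D$ occurs in no such pair. For this $D$ the sheaf $Q^H|_D$ is pure, because $Q^H$ is $S_2$. So the torsion of $Q|_D$ is the kernel of $(Q^H/Q)(-a)\to Q^H/Q$, and it has finite length at most $b$.
\end{proof}

\begin{prop}\label{prop:restr}
Let $\ell<d$, and let $\mathcal{B}$ be a bounded family of $\ell$-stable sheaves of dimension $d$ with the same $p_\ell$. For $a\gg0$ the following holds. If $E_1,E_2\in\mathcal{B}$ and $D$ is a general hypersurface of degree $a$, then
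\begin{enumerate}[(1),nosep]
\item $E_1|_D$ and $E_2|_D$ are $\ell$-stable;
\item $(E_1|_D)^{[\ell]}\cong(E_2|_D)^{[\ell]}$ implies $E_1^{[\ell]}\cong E_2^{[\ell]}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $E$ be one of $E_1$, $E_2$, $E_1\oplus E_2$. As $E_1,E_2$ vary, the pure $d$-dimensional quotients $Q$ of $E$ with $\hmu(Q)=\hmu(E)$ form a bounded family, by Grothendieck's lemma \cite[Lem.~1.7.9]{HL}. Apply Lemma~\ref{lem:general} to this family, and take $a$ so large that Lemma~\ref{lem:extend} applies to every $E$. For general $D$ the sheaf $E|_D$ is pure \cite[Cor.~1.1.14]{HL}.

Let $T$ be a pure $(d-1)$-dimensional quotient of $E|_D$ with $p_\ell(T)\le p_\ell(E|_D)$, and let $Q$ be given by Lemma~\ref{lem:extend}. We claim that $p_\ell(Q)=p_\ell(E)$. Otherwise $\varepsilon=p(Q)-p(E)$ has degree $j\ge s\ge1$ and positive leading coefficient. If $\tau\le b$ is the length of the torsion of $Q|_D$, then
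\[
p(T)-p(E|_D)=\frac{\nabla_a\varepsilon}{a}-\frac{\tau}{a\,r(Q)} .
\]
The leading term of $\nabla_a\varepsilon/a$ is that of the derivative of $\varepsilon$, and only finitely many $\varepsilon$ occur. So for $a\gg0$ the right side has degree $j-1\ge(d-1)-\ell$ and positive leading coefficient. This contradicts the choice of $T$, and proves the claim.

For $E=E_i$, stability now gives $Q=E$, which proves (1). For (2) take $E=E_1\oplus E_2$, and let $T$ be the sum of $E_1|_D$ and $E_2|_D$ inside their common hull. Then $p_\ell(T)=p_\ell(E|_D)$. By the claim $Q$ is $\ell$-semistable, with the same $p_\ell$ and the same multiplicity as each $E_i$. The maps $E_i\to Q$ are nonzero, hence injective by stability, and their cokernels have dimension $<s$. Thus $E_1^{[\ell]}\cong Q^{[\ell]}\cong E_2^{[\ell]}$.
\end{proof}

A condition such as $a_2\gg a_1\gg0$ always means: for all sufficiently large $a_1$, and then for all $a_2$ sufficiently large in terms of $a_1$.

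\begin{cor}\label{cor:restr}
Let $a_s\gg\dots\gg a_1\gg0$. For any two points $E_1,E_2$ of $\mf_\ell$ there is a sequence $f=(f_1,\dots,f_s)$ of forms of degrees $\ua$, regular on both, such that the sheaves $E_i/(f)E_i$ are Gieseker-semistable, and are $S$-equivalent only if $F(E_1)\cong F(E_2)$.
\end{cor}
\begin{proof}
For $s=0$ there is nothing to prove. Otherwise, the Jordan--H\"older factors of points of $\mf_\ell$ form a bounded family, by repeated use of Grothendieck's lemma. Apply Proposition~\ref{prop:restr} to it. For general $D$ of degree $a_1$, chosen Jordan--H\"older filtrations of $E_1,E_2$ restrict to Jordan--H\"older filtrations. If $F(E_1|_D)\cong F(E_2|_D)$, then the hulls of the restricted factors agree up to order, by the Krull--Schmidt theorem. Hence $F(E_1)\cong F(E_2)$. Now use induction on $s$, with $\nabla_{a_1}P$ in place of $P$.
\end{proof}

\section{Semiampleness of determinant line bundles}\label{sec:theta}

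\subsection{Grothendieck classes and theta functions}

We write $\pi$ for any projection $S\times\PP\to S$. The universal sheaf $\cE$ defines a homomorphism
\[
\lambda:K(\PP)\to\Pic(\mf_\ell),\qquad \lambda(u)=\det R\pi_*(\cE\otimes u).
\]
Put $h_{\ua}=\prod_{i=1}^s(1-[\cO(-a_i)])$ and
\begin{equation}\label{eq:L}
u_{\ua,n,m}=h_{\ua}\cdot\bigl(P_{\ua}(n)[\cO(m)]-P_{\ua}(m)[\cO(n)]\bigr),\qquad \cL_{\ua,n,m}=\lambda(u_{\ua,n,m}).
\end{equation}
For $\ell=1$ and $\ua=(a,\dots,a)$, this is the bundle $\lambda(w_{m,n}\cdot h^{d-1})$ of \cite{Pav1}.

Abbreviate $v=P_{\ua}(n)$ and $w=P_{\ua}(m)$. For $\nu\ge1$ let
\[
H_\nu=\Hom_\PP\bigl(\cO(n)^{\oplus\nu w},\cO(m)^{\oplus\nu v}\bigr).
\]
An $n$-regular sheaf $G$ with Hilbert polynomial $P_{\ua}$ defines, up to a scalar, a polynomial function on $H_\nu$:
\[
\vartheta_G(\gamma)=\det\bigl(\gamma:H^0(G(n))^{\oplus\nu w}\to H^0(G(m))^{\oplus\nu v}\bigr).
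\]

\begin{theorem}[\'Alvarez-C\'onsul--King, Derksen--Makam]\label{thm:AK}
Fix $\ua$ and let $m\gg n\gg0$. For Gieseker-semistable sheaves on $\PP$ with Hilbert polynomial $P_{\ua}$ we have:
\begin{enumerate}[(1),nosep]
\item $\vartheta_G\ne0$ for every $G$ and every $\nu\ge vw$;
\item if $\nu$ is sufficiently divisible, then any two sheaves with proportional $\vartheta_G$ are $S$-equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite[Sect.~7]{AK}, finitely many determinants $G\mapsto\vartheta_G(\gamma)$, with matrices $\gamma$ of one size, define an injective morphism from Simpson's moduli space to a projective space. This holds in any characteristic. Taking direct sums of matrices multiplies the determinants, so we get (2), and also (1) for sufficiently divisible $\nu$. By \cite[Thm.~1.8]{DM}, if $\mathcal{X}$ is a linear space of $q\times q$ matrices and $\mathcal{X}\otimes\Mat_\nu$ contains an invertible matrix for some $\nu$, then it does so for all $\nu\ge q$. Since $H_\nu=H_1\otimes\Mat_\nu$, this gives (1).
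\end{proof}

\subsection{Semiampleness and separation of points}

\begin{setup}
We call $(\ua,n,m)$ \emph{large} if Corollary~\ref{cor:restr} and Theorem~\ref{thm:AK} apply, all points of $\mf_\ell$ are $(n-\sum a_i)$-regular, $m>n$, and $w>v>0$. This is the case for $m\gg n\gg a_s\gg\dots\gg a_1\gg0$. In the rest of this section we fix a large triple and write $\cL=\cL_{\ua,n,m}$.
\end{setup}

Consider the affine spaces $B_0=\prod_iH^0(\PP,\cO(a_i))$ and $B=B_0\times H_\nu$. Let $\mathcal{K}$ be the Koszul complex of the universal sequence $f$ on $B_0\times\PP$, placed in degrees $-s,\dots,0$. The zero scheme $I\subset B_0\times\PP$ of $f$ is a vector subbundle of corank $s$ over $\PP$. Therefore, for every sheaf $G$ on $\PP$, the complex $G\otimes\mathcal{K}$ is a resolution of the pullback $G_I$ of $G$ to $I$.

\begin{lemma}\label{lem:codim}
Let $E$ be pure of dimension $d$. For $f$ outside a closed subset of codimension at least two in $B_0$, the complex $E\otimes\mathcal{K}_f$ is exact in nonzero degrees.
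\end{lemma}
\begin{proof}
The associated subvarieties of $E_I$ are the preimages in $I$ of the components of $\Supp E$. Each of them surjects onto $B_0$, since $s\le d$. So $E_I$ is torsion-free over $B_0$, and hence flat over the scheme-theoretic points of codimension at most one. The image in $B_0$ of its non-flat locus is thus closed of codimension at least two. Elsewhere the resolution $E\otimes\mathcal{K}$ stays exact on fibers.
\end{proof}

\begin{prop}\label{prop:theta}
There is an element $\theta\in H^0(\mf_\ell,\cL^\nu)\otimes k[B]$ with the following property. Let $\theta_E\in k[B]$ be its value at a point $E$, defined up to a scalar. If $f$ is regular on $E$ and $G=E/(f)E$, then $\theta_E(f,-)$ is a nonzero constant times $\vartheta_G$.
\end{prop}
\begin{proof}
Let $\cE$ be a family in $\mf_\ell$ over a scheme $S$ of finite type. Let $U\subset S\times B_0$ be the locus of the $(z,f)$ for which $\cE_z\otimes\mathcal{K}_f$ is exact in nonzero degrees. By the local flatness criterion \cite[Tag 00MI]{Stacks} and properness of $\PP$, this locus is open, and over it $\cE\otimes\mathcal{K}$ resolves a $U$-flat sheaf $\cG$.

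For $t\ge n$ the terms of $\cE(t)\otimes\mathcal{K}$ have no higher cohomology on fibers. So $\pi_*(\cE(t)\otimes\mathcal{K})$ is a complex of vector bundles in degrees $\le0$, whose terms are pulled back from $S$. Over $U$ it computes $R\pi_*\cG(t)$, compatibly with base change. It follows that $\pi_*\cG(t)$ is locally free of rank $P_{\ua}(t)$, and that its determinant is canonically the pullback of $\lambda(h_{\ua}[\cO(t)])$. The determinant of the universal map
\[
\gamma:\pi_*\cG(n)^{\oplus\nu w}\to\pi_*\cG(m)^{\oplus\nu v}
\]
is therefore a section of the pullback of $\cL^\nu$ to $U\times H_\nu$.

By Lemma~\ref{lem:codim}, whose proof works over any field, the complement of $U\times H_\nu$ has codimension at least two in every fiber of the smooth morphism $S\times B\to S$. Hence $\cO_{S\times B}$ has depth at least two along this complement, whatever the singularities of $S$. So the section extends uniquely to $S\times B$. By uniqueness the extensions are compatible with pullback of families, and they define a section over $\mf_\ell\times B$.
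\end{proof}

To compute the divisor of $\theta_E$, we attach to any sheaf $G$ on $\PP$ the complex
\[
\mathbb{K}(G)=R\pi_*\Bigl(G\otimes\mathcal{K}\otimes\bigl[\cO(n)^{\oplus\nu w}\xrightarrow{\ \gamma\ }\cO(m)^{\oplus\nu v}\bigr]\Bigr)
\]
on $B$, where the bracket sits in degrees $-1,0$. If its cohomology sheaves are torsion, let $\Div(G)$ be the alternating sum of their cycles of codimension one. If $\Div$ is defined on two terms of a short exact sequence, then it is defined on the third and is additive.

For an $(s-1)$-cycle $Z$ on $\PP$, let $\Ch(Z)$ be the divisor obtained by pulling $Z$ back to $I$, pushing forward to $B_0$, and pulling back to $B$.

\begin{lemma}\label{lem:chow}
The map $\Ch$ is injective. If $T$ is a sheaf of dimension $<s$ with $(s-1)$-cycle $Z$, then $\Div(T)$ is defined and equals $-\nu(w-v)\Ch(Z)$.
\end{lemma}
\begin{proof}
The preimage in $I$ of an integral subvariety $Y$ of dimension $s-1$ is integral of dimension $\dim B_0-1$. Given $x\in Y$, a general $f$ vanishing at $x$ has no zero other than $x$ on $Y$, or on any other fixed variety of dimension $s-1$. Hence $\Ch(Y)$ is a positive multiple of a prime divisor, and different $Y$ give different prime divisors.

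The support of $T_I$ has dimension at most $\dim B_0-1$, so it is finite over the points of codimension one of $B_0$. Thus $R\pi_*T_I(t)$ has torsion cohomology, and its divisor is the pushforward of the cycle of $T_I$, for every $t$. The complex $\mathbb{K}(T)$ is the cone of a map from $\nu w$ such complexes to $\nu v$ such complexes, pulled back to $B$. This gives the formula.
\end{proof}

\begin{theorem}\label{thm:semiample}
For $\nu\ge vw$, the coefficients of $\theta$ generate $\cL^\nu$ and define a morphism $\Theta_\nu$ from $\mf_\ell$ to a projective space. It is constant on $\ell$-equivalence classes. If $\nu$ is sufficiently divisible, its nonempty fibers are exactly these classes.
\end{theorem}
\begin{proof}
Corollary~\ref{cor:restr}, Theorem~\ref{thm:AK}(1) and Proposition~\ref{prop:theta} show that $\theta_E\ne0$ for every $E$. So $\Theta_\nu$ is defined. Its value at $E$ is the line spanned by $\theta_E$, or equivalently the divisor $\divi\theta_E$ on $B$.

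Outside codimension two, $\mathbb{K}(E)$ is represented by a map of vector bundles with determinant $\theta_E$. Hence $\Div(E)=\divi\theta_E$. Since $E$ and $\gr(E)$ are linked, they give the same divisor. Applying Lemma~\ref{lem:chow} to $F(E)/\gr(E)$, we obtain
\begin{equation}\label{eq:product}
\divi\theta_E=\Div(F(E))+\nu(w-v)\Ch(C(E)).
\end{equation}
This shows that $C(E)$ is independent of the Jordan--H\"older filtration, and that $\Theta_\nu$ is constant on equivalence classes.

Now let $\nu$ be as in Theorem~\ref{thm:AK}(2), and suppose that $\theta_{E_1}$ and $\theta_{E_2}$ are proportional. Evaluate them at a sequence $f$ given by Corollary~\ref{cor:restr}. We find that the sheaves $E_i/(f)E_i$ are $S$-equivalent, so $F(E_1)\cong F(E_2)$. Then \eqref{eq:product} and the injectivity of $\Ch$ give $C(E_1)=C(E_2)$.
\end{proof}

\section{Stein factorization}\label{sec:stein}

For a universally closed morphism that is not separated, the Stein factorization can have disconnected fibers: consider the map from the line with doubled origin to the line. Lemma~\ref{lem:linked} is what excludes this behavior for $\mf_\ell$. The first step below follows the d\'evissage in \cite[Sect.~5]{Pav1}.

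\begin{prop}\label{prop:stein}
Let $\Theta:\mf_\ell\to Y$ be a morphism to a projective scheme. Put $M=\underline{\Spec}_Y\,\Theta_*\cO_{\mf_\ell}$, and let $\Psi:\mf_\ell\to M$ be the induced morphism. Then:
\begin{enumerate}[(1),nosep]
\item $M$ is finite over $Y$, and $\Psi$ is universally closed and surjective with $\Psi_*\cO=\cO_M$;
\item the fibers of $\Psi$ are connected;
\item a morphism $\psi$ from $\mf_\ell$ to a $k$-scheme factors through $\Psi$ if and only if it takes finitely many values on each fiber of $\Theta$, and then it factors uniquely.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Lemma~\ref{lem:langton}, every morphism from $\mf_\ell$ to a separated scheme is universally closed. Let $\Spec\Lambda\subset Y$ be open. We show that the sections of any coherent sheaf $\mathcal{F}$ on its preimage form a finite $\Lambda$-module. This property passes to extensions. By noetherian induction on the support, we may therefore assume that $\mathcal{F}$ is torsion-free on an integral closed substack $\mathcal{Z}$. A nonzero section embeds $\cO_{\mathcal{Z}}$ in $\mathcal{F}$ with a cokernel of smaller rank. So by induction on the rank we may assume $\mathcal{F}=\cO_{\mathcal{Z}}$.

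A function on $\mathcal{Z}$ defines a morphism $\mathcal{Z}\to\mathbb{A}^1_\Lambda$ whose image is closed in $\PP^1_\Lambda$, hence finite over $\Lambda$. Thus $H^0(\cO_{\mathcal{Z}})$ is integral over $\Lambda$. It is contained in the function field of the preimage of $\mathcal{Z}$ in $R$, which is finitely generated over $k$. By finiteness of integral closure it is finite over $\Lambda$.

So $M$ is finite over $Y$. The equality $\Psi_*\cO=\cO_M$ holds by construction, and it forces the closed image of $\Psi$ to be all of $M$.

(2) Suppose that $\Psi^{-1}(y)=\Phi_1\sqcup\Phi_2$, with both parts closed and nonempty. We will extend this decomposition over an \'etale neighborhood of $y$.

Let $\Sigma$ be the finite set of sequences $(P_1,\dots,P_j)$ of Hilbert polynomials of the factors in Jordan--H\"older filtrations of points of $\mf_\ell$. Let $\mathcal{J}$ be the stack of tuples of Gieseker-semistable sheaves on $X$ whose sequence of Hilbert polynomials lies in $\Sigma$. Let $J$ be its GIT quotient, a finite disjoint union of products of Simpson moduli spaces. Direct sum gives a morphism $\sigma:\mathcal{J}\to\mf_\ell$, and $\Psi\circ\sigma$ descends to a proper morphism $J\to M$. The disjoint closed sets $\sigma^{-1}(\Phi_i)$ have disjoint closed images in $J$, which cover the fiber $J_y$. By properness there is an \'etale neighborhood $(U,u)\to(M,y)$ over which this decomposition extends to
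\[
J\times_MU=J_1\sqcup J_2 .
\]

Choose a reduced scheme $S$ of finite type carrying a family of filtered sheaves with flat factors, in which exactly the filtered sheaves with factors in $\mathcal{J}$ occur. An open subset of a union of relative flag schemes over $R$ will do. The morphism $S\to\mf_\ell$ is surjective, and the factors define $S\to J$. The two resulting morphisms $S\to M$ agree on points, hence agree. We get a decomposition $S\times_MU=S_1\sqcup S_2$. Let $V_i$ be the closure of the image of $S_i$ in $\mf_\ell\times_MU$. These two closed sets cover $\mf_\ell\times_MU$.

We claim that a point $E$ of $V_i$ over $u$ lies in $\Phi_i$. By constructibility there is a morphism $\Spec k[[\varpi]]\to\mf_\ell\times_MU$ which sends the closed point to $E$ and whose generic point lifts to $S_i$. By Lemma~\ref{lem:langton} at level $d$, the generic factors extend to families $\cG_1,\dots,\cG_j$ of Gieseker-semistable sheaves. Since $M$ is separated, these families and the given map to $U$ define a morphism $\Spec k[[\varpi]]\to J\times_MU$. Its generic point lies in $J_i$, and therefore so does its closed point. This means that $(\cG_1\oplus\dots\oplus\cG_j)_k$ lies in $\Phi_i$. By Lemma~\ref{lem:linked}, so does $E$.

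Hence $V_1\cap V_2$ misses the fiber over $u$. After removing its closed image from $U$, we may assume that it is empty. The idempotent function attached to $V_1$ then comes from $U$, by flat base change. But it equals $1$ on $\Phi_1$ and $0$ on $\Phi_2$, a contradiction.

(3) The condition is necessary because $M\to Y$ is finite. If it holds, then $\psi$ is constant on each fiber $\Psi^{-1}(y)$, by (2). Take an affine neighborhood of this value. As $\Psi$ is closed, there is an open neighborhood $U$ of $y$ such that $\psi$ maps $\Psi^{-1}(U)$ into that affine scheme. Since $\Psi_*\cO=\cO_M$, the restriction of $\psi$ factors through $U$. Factorizations over open subsets of $M$ are unique, because $\Psi$ is surjective and $\cO_M\to\Psi_*\cO$ is injective. So they glue.
\end{proof}

\section{A moduli space of \texorpdfstring{$\ell$}{l}-semistable sheaves}\label{sec:moduli}

We now prove the Main Theorem.

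\subsection{Construction and geometric points}

Choose a large triple and a sufficiently divisible $\nu$. Define $\Psi:\mf_\ell\to M_\ell$ by applying Proposition~\ref{prop:stein} to $\Theta_\nu$. The scheme $M_\ell$ is finite over a projective space. By Theorem~\ref{thm:semiample}, each $\ell$-equivalence class is a fiber of $\Theta_\nu$. It is thus a finite disjoint union of fibers of $\Psi$, and these are closed and connected. This proves (1), and Proposition~\ref{prop:stein}(3) gives (2). Property (2) determines $(M_\ell,\Psi)$ up to unique isomorphism, so the pair is independent of all choices.

\subsection{Descent and ampleness of determinant line bundles}

We prove (3). Let $\Xi\subset K(\PP)$ be the subgroup of classes $u$ such that $\lambda(u)$ is a pullback from $M_\ell$. For $u\in\Xi$, the descended bundle is $\Psi_*\lambda(u)$, so it is unique.

Suppose first that $(\ua,n,m)$ is large. By Theorem~\ref{thm:semiample} and (2), every $\Theta_\nu$ with $\nu\ge vw$ factors through $\Psi$. Using two consecutive values of $\nu$ we get $u_{\ua,n,m}\in\Xi$. The descended bundle is ample, because for divisible $\nu$ its $\nu$-th power defines a finite morphism.

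As a function of any one of the integers $a_1,\dots,a_s,n,m$, the class $u_{\ua,n,m}$ is annihilated by an iterated difference operator, since $1-[\cO(-1)]$ is nilpotent. If such a function takes values in $\Xi$ at all sufficiently large arguments, then by descending induction it does so at all arguments. Apply this successively to $m,n,a_s,\dots,a_1$. It follows that every $\cL_{\ua,n,m}$ descends to a line bundle $\cA_{\ua,n,m}$.

For ampleness we compare degrees on curves. Let $\cE$ be a family in $\mf_\ell$ over a smooth connected projective curve $\Gamma$. By Riemann--Roch,
\[
W^\cE(t):=\deg_\Gamma\lambda([\cO(t)])=\chi(\Gamma\times\PP,\cE(t))-P(t)\chi(\cO_\Gamma).
\]
This is a polynomial of degree at most $d+1$. Its coefficient of $t^{d+1}$ is nonnegative, because $\cO(1)$ is nef on $\Gamma\times\PP$. The degree of $\cL_{\ua,n,m}$ on $\Gamma$ is $\varphi_{\ua,n,m}(W^\cE)$, where
\[
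\varphi_{\ua,n,m}(W)=P_{\ua}(n)W_{\ua}(m)-P_{\ua}(m)W_{\ua}(n).
\]
This is a linear form on the vector space $V=\Q[t]_{\le d+1}/(\Q P+\Q[t]_{<s})$, which has the basis $b_0=t^{d+1}$ and $b_i=-t^{d-i}$ for $1\le i\le\ell$.

Let $e_0\in V^\vee$ be the coefficient of $t^{d+1}$. For $1\le j\le\ell$, choose a large triple for the stack $\mf_j$, so with $d-j$ degrees, and let $e_j\in V^\vee$ be the corresponding form $\varphi$. Since $\mf_\ell\subset\mf_j$, Theorem~\ref{thm:semiample} gives $e_j(W^\cE)\ge0$ for every family as above. Moreover $e_j(b_j)>0$, and $e_j(b_i)=0$ for $i>j$. So $e_0,\dots,e_\ell$ is a basis of $V^\vee$. In the dual basis $W^0,\dots,W^\ell$, each $W^i$ is a positive multiple of $b_i$ plus a combination of $b_{i+1},\dots,b_\ell$.

Now fix arbitrary positive $\ua$. Up to a positive factor, the rational function $W^i_{\ua}/P_{\ua}$ is asymptotic to $t$ if $i=0$, and to $-t^{-i}$ if $i>0$. Choose $n_0$ such that on $[n_0,\infty)$ all these functions are strictly increasing and $P_{\ua}>0$. For $m>n\ge n_0$ we get
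\[
\varphi_{\ua,n,m}=\sum_{i=0}^{\ell}c_ie_i,\qquad c_i=\varphi_{\ua,n,m}(W^i)>0 .
\]
Let $\cA_\ell$ be the ample bundle on $M_\ell$ belonging to the triple that defines $e_\ell$. By surjectivity of $\Psi$ and Lemma~\ref{lem:langton}, every integral curve in $M_\ell$ is dominated by the base $\Gamma$ of some family. Hence the $\Q$-divisor class $\cA_{\ua,n,m}-c_\ell\cA_\ell$ is nef, and $\cA_{\ua,n,m}$ is ample.

Finally, let $\Psi'$ and $\cA'$ be as in (3). By the projection formula, all sections of powers of $\cL$ come from $M_\ell$. Applying this to the sections pulled back from a very ample power of $\cA'$, we see that $\Psi'$ is constant on the fibers of $\Psi$. So $\Psi'=\phi\circ\Psi$ by (2), and $\phi^*\cA'\cong\Psi_*\cL^e\cong\cA^e$.

\subsection{Comparison of the levels}

It remains to prove (4). Let $\ell\ge2$ and let $E$ be a point of $\mf_\ell$. Form $\gr(E)$ and $F(E)$ at level $\ell$, but $\theta$ and $\Div$ at level $\ell-1$. The sheaf $F(E)/\gr(E)$ has dimension $<s$, so its $s$-cycle vanishes. Lemma~\ref{lem:chow} at level $\ell-1$ gives
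\[
\divi\theta_E=\Div(\gr(E))=\Div(F(E)).
\]
By Theorem~\ref{thm:semiample}, $\ell$-equivalent sheaves are therefore $(\ell-1)$-equivalent, and (2) yields $M_\ell\to M_{\ell-1}$. Since $S$-equivalent sheaves are linked, (2) also shows that $M_d$ corepresents $\mf_d$. So it is Simpson's moduli space.

Write $\rho:M_d\to M_\ell$ for the composite. A point $E$ of $\mf_\ell$ is $\ell$-stable exactly when $F(E)$ is indecomposable. As $\Psi$ is closed, the $\ell$-stable locus is thus the preimage of an open set $M_\ell^{st}\subset M_\ell$. This locus is contained in $\mf_d$, so $\rho_*\cO=\Psi_*\cO=\cO$ over $M_\ell^{st}$. A proper morphism is finite near any finite fiber. We conclude:

\begin{lemma}\label{lem:iso}
If $\Psi^{-1}(y)$ consists of a single $\ell$-stable sheaf, then $\rho$ is an isomorphism over a neighborhood of $y$.
\end{lemma}

Let $E$ be $\ell$-stable with $E=F(E)$. A sheaf equivalent to $E$ is $\ell$-stable and embeds in $E$. It has the same Hilbert polynomial, so it equals $E$. Lemma~\ref{lem:iso} applies, and the proof of the Main Theorem is complete.\qed

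\begin{remark}\label{rem:compare}
If $X$ is smooth, the sheaves of a given numerical class $c$ form an open and closed substack $\mf_\ell(c)$. It is the preimage of an open and closed subscheme $M_\ell(c)\subset M_\ell$. Let $k=\C$. The variety $M^{\mu ss}$ of \cite{Pav1} is defined by all sections of a high power of $\cL$ on the weak normalization of $\mf_1(c)$. By (3), it is the Stein factorization of the morphism from this weak normalization to $M_1(c)$. By (1), the finite morphism $M^{\mu ss}\to M_1(c)$ is bijective. Since $M^{\mu ss}$ is weakly normal, it is the weak normalization of $M_1(c)$.
\end{remark}

\section{Corepresentability of the moduli functor}\label{sec:corep}

\begin{proof}[Proof of Theorem~\ref{thm:corep}(1)]
For a morphism $\Theta$ from $\mf_\ell$ to a projective scheme, the locus where $\Theta(E_1)=\Theta(E_2)$ is closed in the noetherian stack $\mf_\ell\times\mf_\ell$. Choose $\Theta$ for which this locus is minimal. Let $\psi$ be a morphism to a quasi-projective scheme, which we embed in a projective one. Comparing $\Theta$ with $(\Theta,\psi)$ shows that $\psi$ is constant on the fibers of $\Theta$. By Proposition~\ref{prop:stein}, the Stein factorization of $\Theta$ has the required property.
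\end{proof}

For the second part let $k=\C$ and $1\le\ell<d$. We will find a curve of stable sheaves that is contracted by every morphism to a quasi-projective scheme, but not by every morphism to a scheme.

\subsection{A family of sheaves on quadrics}

Let $T$ be the Hirzebruch surface $\mathbb{F}_2$. Let $\sigma_0$ be its negative section and $\sigma_\infty$ a section disjoint from it. A general curve $\Gamma\in|2\sigma_\infty|$ is smooth, misses $\sigma_0$, and meets $\sigma_\infty$ transversally in four points. The classes of $\sigma_0+\sigma_\infty$ and $\Gamma$ are divisible by two. So these curves are the zero divisors of sections $t_1\in H^0(L_1^2)$ and $t_2\in H^0(L_2^2)$, for line bundles $L_1,L_2$ on $T$.

On the bundle of rank one quotients of $\cO^{\oplus2}\oplus L_1\oplus L_2$, let $x,y,z_1,z_2$ be the tautological coordinates. Define $Y$ by
\[
xy=t_1z_1^2-t_2z_2^2 .
\]
At a singular point of $Y$ we would have $t_1z_1=t_2z_2=0$ and $z_1^2\,dt_1=z_2^2\,dt_2$, with $(z_1,z_2)\ne0$. This is impossible, since the two divisors are smooth and transversal. So $Y$ is a smooth fourfold, fibered in quadric surfaces over $T$. The fiber is a pair of planes over $\sigma_\infty\cap\Gamma$, an integral cone over the rest of $\sigma_0\cup\sigma_\infty\cup\Gamma$, and smooth elsewhere.

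Choose a very ample $\cO_Y(1)$ that restricts to the hyperplane bundle on the fibers. Put
\[
X=Y\times\PP^{\ell-1}\times\PP^{s-1},\qquad \cO_X(1)=\cO_Y(1)\boxtimes\cO(1)\boxtimes\cO(1).
\]
Then $\dim X=d+2$, and the projection $g:X\to T$ is flat with fibers of dimension $d$.

Let $\widetilde T$ be an irreducible component of the finite flat cover of $T$ given by $\tau_1^2=t_1$, $\tau_2^2=t_2$. For $b\in\widetilde T$, let $F_b$ be the cokernel of
\[
\Lambda_b=\begin{pmatrix}x&\tau_1z_1+\tau_2z_2\\ \tau_1z_1-\tau_2z_2&y\end{pmatrix}:\cO_{\PP^3}(-1)^{\oplus2}\to\cO_{\PP^3}^{\oplus2}.
\]
The determinant of $\Lambda_b$ is the equation of the corresponding fiber of $Y$. So the $F_b$ form a flat family of Cohen--Macaulay sheaves on $Y$, with Hilbert polynomial $(m+1)(m+2)$. On an integral fiber $F_b$ has rank one. On a pair of planes it is the direct sum of their structure sheaves.

Let $S_b=\PP(F_b)\subset\PP^3\times\PP^1$ be the subscheme $(u_0,u_1)\Lambda_b=0$. It is a surface, cut out by two equations of bidegree $(1,1)$. Hence the $S_b$ form a flat family $S\to\widetilde T$, and $S$ is connected. A point of $S_b$ is a surjection $F_b\to\C_\xi$ onto a skyscraper sheaf. Fix $o\in\PP^{\ell-1}$, and attach to this point the sheaf
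\[
\ker\bigl(F_b\boxtimes\cO\boxtimes\cO\longrightarrow\C_\xi\boxtimes\C_o\boxtimes\cO\bigr)
\]
on $X$. It is pure, and outside a set of dimension $s-1$ it agrees with the Gieseker-semistable sheaf $F_b\boxtimes\cO\boxtimes\cO$. So it is $\ell$-semistable. These kernels form a flat family over $S$. Let $c$ be their numerical class, and $\iota:S\to\mf_\ell(c)$ the classifying morphism.

Fix $b_0\in\widetilde T$ over $\sigma_0$. The matrix $\Lambda_{b_0}$ vanishes at the vertex $\xi_0$ of the cone, so $S_{b_0}$ contains the curve $C_0=\{\xi_0\}\times\PP^1$. The sheaves parametrized by $C_0$ are $\ell$-stable, being of rank one on an integral variety. They are pairwise non-isomorphic, because an isomorphism would extend to their common reflexive hull $F_{b_0}\boxtimes\cO\boxtimes\cO$, whose automorphisms are scalars.

\subsection{Morphisms that contract the curve}

The next two lemmas together prove Theorem~\ref{thm:corep}(2).

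\begin{lemma}
If $\psi$ is a morphism from $\mf_\ell(c)$ to a quasi-projective scheme, then $\psi\circ\iota$ is constant on $C_0$.
\end{lemma}
\begin{proof}
Let $\mathcal{N}$ be the pullback to $S$ of an ample line bundle on the target. Let $H,H'$ be the hyperplane classes of $\PP^3$ and $\PP^1$. By flatness, the intersection number
\[
\kappa=\bigl(\mathcal{N}\cdot(H-2H')\cdot S_b\bigr)
\]
does not depend on $b$. We compute it on two fibers.

At $b_0$ we have $\tau_1=0\ne\tau_2$. For each $(u_0:u_1)$ the two equations of $S_{b_0}$ define a line, so $S_{b_0}$ is a $\PP^1$-bundle over $\PP^1$. On it $H^2=2$, $HH'=1$ and $H'^2=0$. Since $C_0H=0$ and $C_0H'=1$, the curve $C_0$ is numerically equivalent to $H-2H'$. Thus $\kappa=\mathcal{N}\cdot C_0$.

Now let $b$ lie over $\sigma_\infty\cap\Gamma$. Then $S_b$ is given by $u_0x=u_1y=0$. It is the reduced union of the two planes $\{x=u_1=0\}$ and $\{y=u_0=0\}$ and the surface $D\times\PP^1$, where $D$ is the line $\{x=y=0\}$. Fix $\xi\in D$. Rescaling the two summands of $F_b$ shows that the points $(\xi,(u_0:u_1))$ with $u_0u_1\ne0$ give isomorphic sheaves. So $\psi\circ\iota$ is constant on $\{\xi\}\times\PP^1$, and the class of $\mathcal{N}$ on $D\times\PP^1$ is $eH$ for some integer $e$. Each plane meets $D\times\PP^1$ in a copy of $D$, so $\mathcal{N}$ has degree $e$ on both planes. Summing over the three components gives $\kappa=e+e-2e=0$.

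Hence $\mathcal{N}\cdot C_0=0$, and $C_0$ is contracted.
\end{proof}

\begin{lemma}
There is a morphism $\psi$ from $\mf_\ell(c)$ to a proper scheme such that $\psi\circ\iota$ is injective on $C_0$.
\end{lemma}
\begin{proof}
Let $E$ be any point of $\mf_\ell(c)$. Its support cycle is effective, and it has the same intersection numbers with divisors as a fiber of $g$. Intersecting with the pullback of an ample class on $T$ shows that each component lies in a fiber. Suppose that $\Supp E$ meets a fiber $X_t$ with $t\notin\sigma_\infty\cup\Gamma$. This fiber is integral, so by comparing degrees the support cycle is exactly $X_t$. By purity $E$ is then a torsion-free sheaf of rank one on $X_t$. In particular it is $\ell$-stable.

Suppose moreover that $t\notin\sigma_0$, so that $X_t=\PP^1\times\PP^1\times\PP^{\ell-1}\times\PP^{s-1}$. We claim that $E$ is determined by $F(E)$ and $C(E)$. Write $E=\mathcal{I}_Z\otimes L$, where $\dim Z\le d-2$ and $L=\cO(i,j)\boxtimes L'$ is a line bundle. Put
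\[
\beta_1=\binom{n_1+\ell-1}{\ell-1},\qquad\beta_2=\binom{n_2+s-1}{s-1}.
\]
Since $E$ has class $c$, its twist by $\cO_Y(m)\boxtimes\cO(n_1)\boxtimes\cO(n_2)$ has Euler characteristic $(m+1)(m+2)\beta_1\beta_2-\beta_2$. The terms of total degree $d-1$ agree with those for $L$. This shows that $L'$ is trivial and $i+j=1$. The same twist of $L|_Z$ therefore has Euler characteristic
\[
(ij\,\beta_1+1)\,\beta_2 .
\]
This is nonnegative for $m=n_1=n_2\gg0$, while $ij=i(1-i)$ is either $0$ or at most $-2$. So $ij=0$, and the Euler characteristic is $\beta_2$. Hence $Z$ has dimension $s-1$ and degree one, and its top-dimensional component maps to a point of $Y\times\PP^{\ell-1}$. That component is $\{\mathrm{pt}\}\times\PP^{s-1}$. It already accounts for the whole polynomial $\beta_2$, so it equals $Z$. We get $F(E)=L$ and $C(E)=[Z]$, which proves the claim.

Write $M=M_\ell(c)$. Let $Z_0$ and $Z_\infty$ be the images in $M$ of the closed loci of sheaves whose support meets $g^{-1}(\sigma_0)$ and $g^{-1}(\sigma_\infty\cup\Gamma)$, respectively. Both are closed. Equivalent sheaves have the same support, so by the first paragraph $Z_0\cap Z_\infty=\emptyset$ and $M\setminus Z_\infty\subset M_\ell^{st}$. By the claim and Lemma~\ref{lem:iso}, the morphism $\rho:M_d\to M_\ell$ is an isomorphism over $M\setminus(Z_0\cup Z_\infty)$.

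We may thus glue $\rho^{-1}(M\setminus Z_\infty)$ and $M\setminus Z_0$ along this open set. The resulting scheme $M'$ is proper over $M$, hence over $\C$. The classifying morphism to $M_d$ over $M\setminus Z_\infty$ and the morphism $\Psi$ over $M\setminus Z_0$ glue to $\psi:\mf_\ell(c)\to M'$. The sheaves in $C_0$ lie over $Z_0$ and are pairwise non-isomorphic stable sheaves, so $\psi$ separates them.
\end{proof}

\end{document}
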